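# A Latching Mechanism for the Complete Conversion of Injected Energy to Mechanical Work

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an autonomous molecular machine whose efficiency tends to one as the input grows. It consists of a head and a latch in a heat bath, and an undamped pendulum that receives the input. For any $\epsilon>0$, one fixed potential converts a kick of energy $E_0$, given in either direction, into work $E_0-O(E_0^\epsilon)$ at every positive temperature, friction and load. Without a load, the head makes at least $E_0^{2-\epsilon}$ forward steps with high probability. We also prove that in the head-and-chain model of Nakagawa and Kaneko, the mean displacement during the release of the input grows at most logarithmically with $E_0$. The linear law seen in simulations of that model therefore does not persist.

---

A molecular machine must turn its input into work amid thermal fluctuations. Oosawa distinguished two ways of doing so [1]. Under tight coupling, a given input produces a fixed number of steps. Under loose coupling, the input is stored and spent gradually, and the number of steps depends on the circumstances. How efficient can a loosely coupled machine be if nobody controls or tunes it?

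Thermal ratchets [2] can be nearly reversible when an external agent moves the potential slowly [3]. Tightly coupled chemical motors approach unit efficiency when the load is tuned to the stall force [4]. Nakagawa and Kaneko proposed a self-contained alternative [5,6], in which an undamped pendulum is kicked and then drives a head along a flexible chain. Their simulations gave a mean displacement linear in the injected energy $E_0$, for either direction of the kick. From this they inferred that the efficiency tends to a nonzero constant. A related ratchet with internal energy storage was studied numerically in [7]. The Hamiltonian daemons of Gilz, Thesing and Anglin [8] lift a weight autonomously, but they have no bath, must be captured into a resonance, and generally stall before the fuel is used up.

We keep the setting of [5]. The masses are constant, the internal forces derive from a time-independent potential, and every coordinate except the pendulum is coupled to one Langevin bath. The input is a single kick to the pendulum. We add a constant load $f$, so that a displacement $\Delta x$ is a work $f\Delta x$.

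Here we show that the efficiency $f\Delta x/E_0$ can tend to one, for all loads at once. To our knowledge, not even a positive limiting efficiency had been proved in this setting. We also show that the original model cannot sustain its linear law.

Our machine has a head $x$ on a track of period $2\pi$, a latch angle $y$, and a pendulum $\theta\in\mathbb R$ held by a soft spring. With unit masses and $k_B=1$,

$$
\begin{aligned}
\ddot x&=-\gamma\dot x+\sqrt{2\gamma T}\,\xi_x-\partial_xV-f,\\
\ddot y&=-\gamma\dot y+\sqrt{2\gamma T}\,\xi_y-\partial_yV,\\
\ddot\theta&=-\partial_\theta V,
\end{aligned}\tag{1}
$$

where $\xi_x,\xi_y$ are independent standard white noises. Fix $\nu\ge2$ and put

$$
\delta=\frac1{2\nu-2},\qquad s=\frac{\log_2(1+\theta^2)}{2\nu},\qquad K=(1+s)^2 .
$$

The potential is $V=U+V_1$, with $U=AK2^s$ and

$$
V_1=K\big[\,2-\cos x\cos g-\sigma(\cos y)\sin x\sin g-\cos y\;\sigma(\cos y+a)\big].\tag{2}
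$$

Here $\sigma$ is smooth, odd and nondecreasing, with $\sigma'(0)>0$ and $\sigma(u)=1$ for $u\ge1/2$.

To define the smooth functions $a(s)$ and $g(s)$, divide each *cell* $j\le s\le j+1$ into seven equal *zones*, numbered outward. The function $a$ has period one and is monotone in each zone:

| zone | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $a$ | $0$ | $0$ | $0\to-2$ | $-2$ | $-2\to2$ | $2$ | $2\to0$ |

For $0\le u\le1$, set $g(j+u)=2\pi\,2^j[1+p(u)]$, where $p$ is a smooth nondecreasing step with $p=0$ for $u\le0$ and $p=1$ for $u\ge1/7$. Thus $g$ increases by $2\pi2^j$ in zone 1, and is a multiple of $2\pi$ in the other zones.

The derivative $|\partial_sV_1|$ is at most $K2^s$ times a constant that depends only on $\sigma,a,p$. We can therefore fix $A$ so large that

$$
|\partial_sV_1|\le\tfrac12U'(s).\tag{3}
$$

The potential is smooth and even in $\theta$, and it contains none of $T,\gamma,f,E_0$.

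At $f=0$ the machine has a Gibbs state, which carries no current. We inject energy by setting $\dot\theta=\pm\sqrt{2E_0}$ in any state with

$$
|\theta|,\ |\dot x|,\ |\dot y|\le\ln^3E_0 .\tag{4}
$$

A thermal state satisfies (4) with probability tending to one as $E_0\to\infty$. Below, $c$ and $C$ are positive constants that may depend on the machine and on $T,\gamma,f$, but not on the energies. We write $X\asymp Y$ for $cY\le X\le CY$.

**Theorem 1.** *Let $T,\gamma>0$.*

*(i) Let $f>0$ and $C\le E_*<E_0$. Let $\tau$ be the first time at which $\theta=0$ and $\dot\theta^2/2\le E_*$. With probability at least $1-\exp(-c\ln^2E_*)$,*

$$
\big|f\,[x(\tau)-x(0)]-E_0\big|\le E_*+CE_0^{\delta}\ln^5E_0,\qquad \tau\le CE_0^{\nu-1/2},\tag{5}
$$

*and $|\dot x(\tau)|,|\dot y(\tau)|\le\ln^3E_*$. If $E_*=E_0^\delta$ and the run is cut off at the time bound in (5), the mean work is $E_0+O(E_0^\delta\ln^5E_0)$.*

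*(ii) Let $f=0$ and $E_0\ge C$. With probability at least $1-\exp(-c\ln^2E_0)$, the head advances by at least $cE_0^{2-\delta}/\ln^5E_0$ before the pendulum first passes $\theta=0$ with kinetic energy below $E_0/2$.*

The exponent $\delta$ can be made as small as we wish by the choice of $\nu$. The final state in (i) satisfies (4) for any new input above $E_*$, so the machine resets itself. The number of steps, about $E_0/2\pi f$, adjusts to the load.

For comparison, consider the unloaded model of [5], with a head $x_h$ on a finite ring of sites $x_i$. Let $q$ collect the mass-weighted coordinates of the head and the sites, and put $v=\dot q$, $\omega=\dot\theta$. Its equations are

$$
\dot v=-\gamma v+\sqrt{2\gamma T}\,\xi-\nabla U_0+\cos\theta\,\nabla W,\qquad I\dot\omega=-W\sin\theta .\tag{6}
$$

Here $U_0(q)$ is a positive definite quadratic form in the site displacements plus an interaction term. That term and the nonconstant function $W(q)$ are smooth, periodic in $x_h$, and bounded together with each derivative. In [5], $W=\frac12K_h\sum_i1/\cosh[(x_h-x_i)/d]$, continued periodically around the ring.

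**Theorem 2.** *In (6), let $T,\gamma>0$, start from equilibrium, and set $I\omega^2/2=E_0$. Let $\tau$ be the first time at which $|\omega|=\omega_*$, where $\omega_*$ is a sufficiently large fixed number. Then $\mathbb E\tau<\infty$, and there is a real constant $\alpha$ such that*

$$
\mathbb E\,[x_h(\tau)-x_h(0)]=\alpha\ln E_0+O(1)\qquad(E_0\to\infty).
$$

*The mean energy of the whole system at time $\tau$ is bounded independently of $E_0$.*

Thus, for any stiffness of the chain, all but a bounded part of the input is spent on $O(\ln E_0)$ net steps.

We now examine how the machine (1) works, and so prove Theorem 1. The following estimate says that a particle in a deep periodic potential falls into a well and stays there, even if it starts on top of a barrier.

**Lemma.** *Let $\Phi$ be smooth and $2\pi$-periodic, with nondegenerate critical points and with $\Phi=0$ at every local minimum. Suppose that between stopping times $t_0$ and $t_1\le t_0+t_*$,*

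$$
\ddot z=-\gamma\dot z-K(t)\Phi'(z)+b(t)+\sqrt{2\gamma T}\,\xi ,
$$

*where $K,b$ are nonanticipating, $k\le K\le C_0k$, $|\dot K|\le1$ and $|b|\le C_0$. Put $H=\dot z^2/2+K\Phi$ and assume $H(t_0)\le k^4$. For large $k$, except with probability $C(1+t_*)e^{-ck}$, we have $H<K/2$ throughout $[t_0+k^5,t_1]$.*

*Proof.* Write $w=\dot z$ and $S=w^2+K\Phi'^2$, and let $\mathcal A$ denote the Itô drift. We have

$$
\mathcal AH=-\gamma w^2+bw+\gamma T+\dot K\Phi,\qquad
\mathcal A(w\Phi')=w^2\Phi''-K\Phi'^2+(b-\gamma w)\Phi' .
$$

For small fixed $\varepsilon>0$, this gives $\mathcal A(H+\varepsilon w\Phi')\le C-cS$. The cross term is the standard one [9], but it gives no gain at a barrier top, where $S=0$.

Near each maximum write $\Phi=\Phi_{\max}-\phi^2/2$, with $\phi$ smooth and $\phi'\ge c$. Let $0\le\eta(z)\le1$ be a smooth cutoff that equals one near the maxima and is supported where this representation holds and $\Phi\ge c$. On its support put

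$$
Q=w+\sqrt K\phi,\qquad R=(Q^2+k^{-1/2})^{1/2}.
$$

Since $\Phi'=-\phi\phi'$, we have $\mathcal AQ=\sqrt K\phi'Q+O(1+|w|)$. Hence

$$
\mathcal AR=\frac{\sqrt K\phi'Q^2}{R}+\frac{\gamma Tk^{-1/2}}{R^3}+O(1+|w|).
$$

The first term is at least $ck^{1/4}$ if $Q^2\ge k^{-1/2}$, and the second is at least $ck^{1/4}$ otherwise. Where $\eta'\ne0$ we have $k\le CS$, so $|\eta'wR|\le C(1+S)$. For large $k$, the function $\Psi=H+\varepsilon w\Phi'-k^{-1/8}\eta R$ therefore satisfies

$$
\mathcal A\Psi\le C-c(S+k^{1/8}\eta),\qquad |\partial_w\Psi|\le|w|+C,\qquad \tfrac12H-C\le\Psi\le2H+C .
$$

For small fixed $\beta>0$ it follows that

$$
\mathcal Ae^{\beta\Psi}\le\beta e^{\beta\Psi}\,[C-c(S+k^{1/8}\eta)].
$$

The bracket is below $-1/\beta$ unless $S+k^{1/8}\eta\le C$. In that case $z$ is within $Ck^{-1/2}$ of a critical point. This point is a minimum because $\eta<1$, so $H\le CS\le C$. Consequently

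$$
\mathcal Ae^{\beta\Psi}\le-e^{\beta\Psi}+C
$$

everywhere. The expectation of $e^{\beta\Psi}$ at time $t_0+k^5$, restricted to $t_1\ge t_0+k^5$, is thus at most $C$. From then until $t_1$, the process $e^{\beta\Psi}-Ct$ is a supermartingale. Reaching $H=K/2$ requires $e^{\beta\Psi}\ge ce^{\beta k/4}$, and optional stopping gives the claim. ∎

A *swing* is the motion of the pendulum out to its turning point and back to $\theta=0$. Consider a swing that starts with a large kinetic energy $E$, in a state satisfying (4) with $E$ in place of $E_0$. Let $E'$ be the kinetic energy at its end, and put $\ell=\ln E$. Let $j_0$ be the least integer with $2^{(\nu-1)j_0}\ge\sqrt E$, and put $N=2^{j_0}\asymp E^\delta$. We follow the swing in four stages.

The pendulum first stores the input in its spring (stage **a**). By (3), the force on $\theta$ points to the origin whatever $x$ and $y$ do. Hence $s$ rises to a single maximum $s_*$ and falls back, with $\dot\theta^2\asymp U(s_*)-U(s)$ on both legs. It follows that

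$$
2^{s_*}\asymp E/\ell^2,\qquad E'\asymp E,\qquad cE\min(1,s_*-s)\le\dot\theta^2\le CE .
$$

A kick toward the origin adds a short initial leg with $\dot\theta^2\asymp E$, which changes none of our estimates.

Since $|\theta|\asymp|d\theta/ds|\asymp2^{\nu s}$ for $s\ge1$, the time spent in $s\le u$ is at most $C2^{\nu u}/\sqrt E$. In particular, the swing lasts at most $CE^{\nu-1/2}\ell^{-2\nu}$.

For $s\ge j_0$, put $\rho(s)=\sqrt E\,2^{-\nu s}$, so that $\rho\le N4^{-s}$. The bounds $\dot\theta^2\le CE$ and $|\ddot\theta|\le CE/|\theta|$ give

$$
|\dot s|\le C\rho,\qquad|\ddot s|\le C\rho^2,\qquad|\dot g|\le C2^s\rho,\qquad|\ddot g|\le C2^s\rho^2 .
$$

The time spent in cell $j$ is at most $C/\rho(j)$, and there are $O(\ell)$ cells. Therefore, in $s\ge j_0$,

$$
K\asymp\ell^2,\quad|\dot K|\le1,\quad|\dot g|+|\ddot g|\le C,\quad\int\dot g^2dt\le CN\ell,\quad\int|\ddot g|\,dt\le C .\tag{7}
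$$

Crossing a whole zone there takes a time at least $cN$. All of this holds for every realization of the noise.

Near the origin the pendulum is too fast for the head to follow, but little is lost there (stage **b**). The potential forces on $x$ and $y$ are at most $C\ell^2$ throughout the swing. Each of $\dot x,\dot y$ is thus the sum of its exponentially damped initial value, a term $O(\ell^2)$, and an Ornstein–Uhlenbeck process started at zero. The swing has polynomial duration in $E$, so the last term stays below $\ell$ except with probability $e^{-c\ell^2}$. On this event,

$$
|\dot x|,|\dot y|\le2\ell^3\ \text{ during the swing},\qquad |\dot x|,|\dot y|\le C\ell^2\le\ln^3E'\ \text{ at its end}.\tag{8}
$$

The *inner region* $s\le j_0+1$ is occupied for a time at most $CN^\nu/\sqrt E\le CN$. The head therefore moves by at most $CN\ell^3$ there. The pendulum energy $\mathcal E=\dot\theta^2/2+U$ obeys

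$$
d\mathcal E=-\partial_sV_1\,ds,\tag{9}
$$

so it changes by at most $CN\ell^2$ in the inner region. The values of $U$ at the two ends of the swing obey the same bound.

In the *outer region* $s\ge j_0+1$, the latch records the direction in which the pendulum moves (stage **c**). The head exerts no force on the latch outside zone 1, since $\sin g=0$ there. It exerts none in zone 1 either while $|\cos y|\ge1/2$. We apply the Lemma with $k=K(j_0)$. Its hypotheses follow from (7) and (8), and the waiting time $k^5$ is shorter than any crossing of a zone. Put $J=\lfloor s_*\rfloor$. There are three cases.

1. *Outward.* In zone 6 the latch feels $\Phi=1-\cos y$, so it leaves that zone with $\cos y>1/2$. Its equation remains the same while $a\ge0$ and $\cos y\ge1/2$. The Lemma therefore keeps $\cos y>1/2$ through zones 1 and 2 of the next cell. If the pendulum turns in one of these two zones, this covers its return through zone 1 as well.

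2. *Inward, in a cell $j<J$.* In zone 4 the latch feels $\Phi=1+\cos y$. The same argument keeps $\cos y<-1/2$ through zones 3, 2 and 1.

3. *Inward, in cell $J$, after a turn beyond zone 2.* The pendulum recrosses all of zone 2, where $\Phi=1-\cos y\,\sigma(\cos y)$. This potential has nondegenerate minima at $0,\pi$, nondegenerate maxima at $\pm\pi/2$, and no other critical points. The Lemma gives $|\cos y|>1/2$ throughout zone 1, with one sign or the other.

We have used the Lemma $O(\ell)$ times, so the total probability of failure is at most $e^{-c\ell^2}$.

The latch now makes the head advance on both legs of the swing (stage **d**). Let $\kappa=\pm1$ be the sign of $\cos y$ at the latest entry into a zone 1. Define $G=0$ before the outer region and $\dot G=\kappa\dot g$ within it. The function $G$ is twice continuously differentiable, because $\dot g$ and $\ddot g$ vanish at the edges of zone 1.

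By (2), as long as the latch behaves as in stage **c**, the head feels the potential $K[1-\cos(x-G)]$. Thus $z=x-G$ obeys the equation of the Lemma with

$$
\Phi=1-\cos z,\qquad b=-f-\gamma\dot G-\ddot G .
$$

Start the Lemma when the pendulum enters zone 6 of cell $j_0$. Stop it when the latch fails or the outer region is left. Except with probability $e^{-c\ell^2}$, the variable $z$ stays in a single well throughout the outer region. The head displacement there is then $\Delta G+O(1)$.

Each cell with $j_0<j<J$ contributes $4\pi2^j$ to $\Delta G$, and cell $J$ contributes either $0$ or $4\pi2^J$. Hence $\Delta G\asymp E/\ell^2$.

It remains to find what the pendulum pays for this displacement. In (9), the terms containing $K'$ and $a'$ are $O(K)|ds|$, and they contribute $O(\ell^3)$ in total. The term containing $g'$ is $K\sin z\,dG$. Substituting the equation of the head, with $dB=\xi_xdt$, gives

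$$
-\int K\sin z\,dG=f\Delta G+\gamma\int\dot G^2dt+\int\dot G\,d(\dot x+\gamma z)-\sqrt{2\gamma T}\int\dot G\,dB .
$$

The second term on the right is $O(N\ell)$ by (7). In the third we integrate by parts, measuring $z$ from the centre of its well. Since $\dot G=0$ at both ends, (7) and (8) bound this term by $C\ell^3$. The last integral has quadratic variation at most $CN\ell$, so its modulus is at most $N\ell$ except with probability $2e^{-cN\ell}$.

We now add the inner region. Except with probability $e^{-c\ell^2}$, the swing satisfies (8) and

$$
\Delta x\asymp E/\ell^2,\qquad |E-E'-f\Delta x|\le CE^\delta\ell^3 .\tag{10}
$$

By (8) and the strong Markov property, the argument applies again to the next swing.

For $f>0$, (10) gives $E'\le E(1-c/\ln^2E)$. Up to the first failure, at most $Cm^2$ swings therefore start with energy in $[2^m,2^{m+1})$. Sum over the intervals that meet $(E_*,E_0]$. The total failure probability, energy error and duration are bounded, respectively, by

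$$
C\sum_m m^2e^{-cm^2},\qquad C\sum_m m^52^{\delta m},\qquad C\sum_m m^{2-2\nu}2^{(\nu-1/2)m}.
$$

These bounds give (5) with the stated probability.

For the mean work, note that $|\ddot\theta|\le C$ everywhere. Up to the cutoff time, the potential force on the head is thus $O(\ln^2E_0)$ on every path, and $\mathbb E(\Delta x)^2$ is polynomially bounded in $E_0$. For $E_*=E_0^\delta$, the failure probability is smaller than any inverse power of $E_0$. By the Cauchy–Schwarz inequality, failures contribute $o(1)$ to the mean.

For $f=0$, (10) keeps the energy in $[E_0/2,2E_0]$ for at least $cE_0^{1-\delta}/\ln^3E_0$ swings. Each of them advances the head by at least $cE_0/\ln^2E_0$. A union bound over these swings gives (ii), and completes the proof of Theorem 1. ∎

The model (6) behaves differently because its pendulum drives the head faster as the energy grows. We shall see that the dissipated power falls as $\omega^{-2}$, while the current falls at least as fast as $\omega^{-4}$. The dissipation law was derived for two rotors in [10]. The averaging method we use is that of [11], and a strong suppression of the current under fast external driving is known for overdamped ratchets [2].

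*Proof of Theorem 2.* By the symmetry $(\theta,\omega)\to(-\theta,-\omega)$ we may take $\omega>0$. The generator is

$$
\mathcal L=\omega\partial_\theta+L_0+\cos\theta\,L_1-I^{-1}W\sin\theta\,\partial_\omega ,
$$

where

$$
L_0=v\cdot\nabla_q-(\nabla U_0+\gamma v)\cdot\nabla_v+\gamma T\Delta_v,\qquad L_1=\nabla W\cdot\nabla_v .
$$

Let $\mathcal S$ be the space of smooth functions of $(q,v,\theta)$ that are periodic in $x_h$ and $\theta$ and grow at most polynomially, together with each derivative. Let $\langle\cdot\rangle$ be the average over uniform $\theta$ and the Gibbs measure of $U_0$. The symbol $O_n$ denotes a finite sum of terms $\omega^{-k}F$ with $k\ge n$ and $F\in\mathcal S$.

Form the sum of $1$, the kinetic and harmonic energies of the damped coordinates, and a small multiple of the scalar product of the site displacements with their velocities. All remaining forces are bounded, so any positive integer power $P$ of this sum satisfies the usual Lyapunov bounds [9]

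$$
L_0P\le C-cP,\qquad\mathcal LP\le C-cP .\tag{11}
$$

We first check that $L_0\varphi=F-\langle F\rangle$ has a solution in $\mathcal S$ for every $\theta$-independent $F\in\mathcal S$. We use the coupling of [12] for the process generated by $L_0$. Shift the initial point by a bounded vector. Add to the path the cubic $\zeta(t)$ that has this initial shift and satisfies $\zeta(1)=\dot\zeta(1)=0$. This amounts to adding the drift

$$
\big[\ddot\zeta+\gamma\dot\zeta+\nabla U_0(q+\zeta)-\nabla U_0(q)\big]/\sqrt{2\gamma T}
$$

to the noise. The drift and each of its derivatives with respect to the shift are bounded. Girsanov's formula therefore gives $|\partial^ke^{L_0}F|\le C_k(e^{L_0}F^2)^{1/2}$. It also shows that the time-one transition probabilities from any compact set overlap uniformly.

By Harris' theorem [13], this overlap and (11) imply

$$
|e^{tL_0}F-\langle F\rangle|\le Ce^{-ct}P\,\sup|F/P| .
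$$

The derivative bound extends this decay to all derivatives for $t\ge1$. For $t\le1$, the derivatives of the stochastic flow are bounded. Hence $\varphi=-\int_0^\infty(e^{tL_0}F-\langle F\rangle)\,dt$ belongs to $\mathcal S$ and solves the equation.

For any $F\in\mathcal S$ and integer $n$, we obtain the averaging rule

$$
\omega^{-n}F=\langle F\rangle\omega^{-n}+\mathcal LO_n+O_{n+1}.\tag{12}
$$

Indeed, let $\bar F$ be the $\theta$-average of $F$. Solve $L_0\varphi=\bar F-\langle F\rangle$ and $\partial_\theta\psi=F-\bar F-\cos\theta\,L_1\varphi$, and apply $\mathcal L$ to $\omega^{-n}\varphi+\omega^{-n-1}\psi$.

Next, let $u\in\mathcal S$ be independent of $\theta$, and take $\psi=\cos\theta\,L_0u+\frac14\cos2\theta\,L_1u$. Direct differentiation gives

$$
\begin{aligned}
\mathcal L\big[\omega^{-n-1}u\sin\theta+\omega^{-n-2}\psi\big]={}&\omega^{-n}u\cos\theta\\
&+\omega^{-n-2}\big[(n+1)I^{-1}Wu\sin^2\theta+(L_0+\cos\theta\,L_1)\psi\big]+O_{n+3}.
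\end{aligned}
$$

Averaging the bracket on the right by (12), we find

$$
-\omega^{-n}u\cos\theta=\tfrac12\big\langle(n+1)I^{-1}Wu+L_1L_0u\big\rangle\,\omega^{-n-2}+\mathcal LO_{n+1}+O_{n+3}.\tag{13}
$$

We apply this first to the head. Let $L_0\varphi=\dot x_h$, so that $\mathcal L(x_h-\varphi)=-\cos\theta\,L_1\varphi$. Use (13) with $n=0$ and $u=L_1\varphi$. The commutator identity $[L_1,[L_1,L_0]]=-\nabla|\nabla W|^2\cdot\nabla_v$ reads

$$
2L_1L_0L_1=L_1^2L_0+L_0L_1^2+\nabla|\nabla W|^2\cdot\nabla_v .
$$

Since $L_1^2\dot x_h=0$ and $\langle L_0\,\cdot\,\rangle=0$, the coefficient of $\omega^{-2}$ is

$$
\langle\nabla h\cdot\nabla_v\varphi\rangle,\qquad h=\tfrac14\big(W^2/I+|\nabla W|^2\big).
$$

This coefficient vanishes. Gaussian integration by parts and $\langle L_0(h\varphi)\rangle=0$ give

$$
T\langle\nabla h\cdot\nabla_v\varphi\rangle=\langle\varphi\,v\cdot\nabla h\rangle=-\langle h\,\dot x_h\rangle=0 .
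$$

Physically, $h/\omega^2$ is a Kapitza potential, and a static periodic potential drives no current.

Apply (12) twice more, and average the resulting identity with its image under $(\theta,\omega)\to(-\theta,-\omega)$. This removes the term in $\omega^{-3}$. For some constant $c_4$ we are left with

$$
\mathcal L(x_h+O_0)=c_4\,\omega^{-4}+O_5.\tag{14}
$$

For the pendulum, put $\chi_m=\omega^m/m$ for integers $m\ne0$, and $\chi_0=\ln\omega$. Then

$$
\mathcal L\Big[\chi_m-\frac{\omega^{m-2}W\cos\theta}{I}\Big]=-\frac{\omega^{m-2}(v\cdot\nabla W)\cos\theta}{I}+\frac{(m-2)\,\omega^{m-3}W^2\sin2\theta}{2I^2}.
$$

Adding $(m-2)\omega^{m-4}W^2\cos2\theta/4I^2$ inside the bracket cancels the last term. The new term of order $\omega^{m-4}$ has zero average and is removed by (12). For the first term, use (13) with $n=2-m$ and $u=v\cdot\nabla W$. Here $\langle Wu\rangle=0$ and $\langle L_1L_0u\rangle=-\gamma\langle|\nabla W|^2\rangle$. Thus

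$$
\mathcal L(\chi_m+O_{2-m})=-D\,\omega^{m-4}+O_{5-m},\qquad D=\frac{\gamma\langle|\nabla W|^2\rangle}{2I}>0 .\tag{15}
$$

It remains to control the remainders. Choose $P$ so that the finitely many coefficient functions in (14), and in (15) for $m=-1,0,4$, are bounded by $CP^{1/4}$ together with their $v$-gradients. For large $\omega_*$, (11) gives

$$
\mathcal L(\omega^{-k}P)\le\omega^{-k}(C-cP)\qquad(\omega\ge\omega_*,\ 0\le k\le6).\tag{16}
$$

For $m=4$ and $m=-1$, set $Y_m=\chi_m+O_{2-m}+M\omega^{m-5}P$, with the corrector from (15). Young's inequality gives $\omega^{m-2}P^{1/4}\le\omega^{m-1}+\omega^{m-5}P$. Taking first $M$ and then $\omega_*$ large, we obtain for $\omega\ge\omega_*$

$$
Y_m\ge\omega^{m-5}P-C,\qquad\mathcal LY_m\le-\tfrac12D\,\omega^{m-4}.
$$

Apply Dynkin's formula, with localization and Fatou's lemma. The case $m=4$ gives $\mathbb E\tau<\infty$. The case $m=-1$ bounds $\mathbb E\int_0^\tau\omega^{-5}dt$ and $\mathbb EP(\tau)$ uniformly in $E_0$, which proves the assertion about the energy. By (16) we then also have

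$$
\mathbb E\int_0^\tau\omega^{-5}P\,dt\le C,\qquad\mathbb E\int_0^\tau P\,dt<\infty .
$$

Finally, (14) and (15) with $m=0$ give a function $Z=x_h+(c_4/D)\ln\omega+O_0$ with $\mathcal LZ=O_5$. By the last two bounds, its martingale part is square integrable up to $\tau$, and $\mathbb E[Z(\tau)-Z(0)]=O(1)$. The term $O_0$ has bounded mean at both ends. Since $\omega(0)=\sqrt{2E_0/I}$, Theorem 2 follows with $\alpha=c_4/2D$. ∎

The two theorems show what a large input requires. In (6), storing more energy speeds up the driving and spoils the rectification. In (1), the soft spring slows the driving down, so that friction costs less per step. The travelling well of stage **d** is that of a reversible ratchet [3], and the latch plays the role of a reversing gear in clockwork. Here the stored energy operates both, with no external schedule. In cell $j$ the latch costs $O(j^2)$ in energy and directs $2^j$ steps, so its share of the input vanishes. For $\nu=2$ the loss bound is $E_0^{1/2}$ up to logarithms, which is the order of the Stokes loss for dragging the head uniformly over a distance $E_0/f$ in a time $E_0^{3/2}$.

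We have shown that a self-contained machine with three degrees of freedom can convert asymptotically all of its input to work, whatever the direction of the kick and the size of the load. It needs neither a flexible track nor weak damping, and the proof makes no use of chaos.

Both results concern large inputs. We have not optimized the constants, and we make no claim about the inputs of about $20k_BT$ simulated in [5], which Theorem 2 does not contradict. We have not evaluated $\alpha$, which may have either sign or vanish. The work in Theorem 1 is measured at the end of the run, after which a loaded head slips thermally until it is kicked again. The potential (2) is designed for its purpose and requires long excursions of the pendulum. Whether a compact molecule can use such a latch efficiently at inputs of a few tens of $k_BT$ remains open.

---

[1] F. Oosawa and S. Hayashi, Adv. Biophys. **22**, 151 (1986).

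[2] P. Reimann, Phys. Rep. **361**, 57 (2002).

[3] J. M. R. Parrondo, Phys. Rev. E **57**, 7297 (1998).

[4] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[5] N. Nakagawa and K. Kaneko, *A Dynamic Mechanism of Energy Conversion to a Mechanical Work*, arXiv:cond-mat/0203429.

[6] N. Nakagawa and K. Kaneko, *Autonomous Energy Transducer: Proposition, Example, Basic Characteristics*, arXiv:cond-mat/0309495.

[7] T. Dittrich and N. A. Naranjo, *Directed transport in a ratchet with internal and chemical freedoms*, arXiv:1002.4012.

[8] L. Gilz, E. Thesing and J. R. Anglin, *Hamiltonian analogs of combustion engines: a systematic exception to adiabatic decoupling*, arXiv:1701.05006.

[9] J. C. Mattingly, A. M. Stuart and D. J. Higham, Stochastic Process. Appl. **101**, 185 (2002); D. Talay, Markov Process. Related Fields **8**, 163 (2002).

[10] N. Nakagawa, K. Kaneko and T. S. Komatsu, *Long-term Relaxation of a Composite System in Partial Contact with a Heat Bath*, arXiv:cond-mat/0008085.

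[11] M. Hairer and J. C. Mattingly, Comm. Pure Appl. Math. **62**, 999 (2009); N. Cuneo, J.-P. Eckmann and C. Poquet, arXiv:1411.0400; N. Cuneo and C. Poquet, arXiv:1604.03408.

[12] A. Guillin and F.-Y. Wang, J. Differential Equations **253**, 20 (2012).

[13] M. Hairer, J. C. Mattingly and M. Scheutzow, Probab. Theory Related Fields **149**, 223 (2011).
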